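\documentclass[11pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}

\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\G}{\mathcal{G}}

\begin{document}

\title{A Sharp Test For Exceptional Times\\ In The Dynamical Discrete Web}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the dynamical discrete web, the arrows that define a system of coalescing
simple random walks are resampled independently as a dynamical time $s$
increases. For an arbitrary pair of monotone boundaries, we give a series test
that decides whether there are times $s$ at which the walk $S^s$ from the origin
stays between them forever, and we compute the Hausdorff dimension of the set of
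such times. For the one-sided boundary $-k-K\sqrt t$, exceptional times exist
for every $K>0$, and their dimension equals the upper bound of Fontes, Newman,
Ravishankar and Schertzer. The transition to tameness takes place at the
boundary $-\sqrt{2\pi t}/\log t$. For the two-sided bound
$|S^s(t)|\le k+K\sqrt t$ with $k\ge1$, exceptional times exist if and only if
$K>K_c=1.3069\ldots$. We also show that the maximum over $s$ of
$\limsup_t S^s(t)/\sqrt{t\log t}$ is $1$, and that the times at which this limit
is at least $\gamma\in[0,1]$ have dimension $1-\gamma^2$.
\end{abstract}

\section{Introduction}
\label{intro}

This paper determines when the walk from the origin in the dynamical discrete
web can be confined between two given curves, and how large the set of dynamical
times is at which this happens. The model is due to Howitt and
Warren~\cite{HW09}, and the question was raised by Fontes, Newman, Ravishankar
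and Schertzer~\cite{FNRS07}. We begin with the definitions, then review what is
known for this model and for dynamical percolation, and then describe our
results.

\subsection{The Model And Its Exceptional Times}

Attach to each $(x,t)\in\Z^2$ with $x+t$ even an arrow
$\xi^s_{x,t}\in\{-1,+1\}$, $s\ge0$. It starts as a fair sign and is replaced by
a fresh fair sign at each ring of a Poisson clock of rate one. The arrows are
independent and right-continuous in $s$. (A different rate only rescales $s$.)
Following the arrows of $\xi^s$ produces coalescing walks. The one from the
origin is given by
\[
S^s(0)=0,\qquad S^s(t+1)=S^s(t)+\xi^s_{S^s(t),t}.
\]
For fixed $s$ it is a simple symmetric random walk. We write $S=S^0$.

Let $g_-,g_+:\{0,1,2,\dots\}\to[0,\infty]$ be nondecreasing, and set
\[
\T=\{s\ge0:\ -g_-(t)\le S^s(t)\le g_+(t)\ \text{ for all }t\}.
\]
One-sided problems correspond to $g_+\equiv\infty$. We always assume that
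$\max(g_-(1),g_+(1))\ge1$, since otherwise the first step is impossible. Put
\[
a_t=-\lfloor g_-(t)\rfloor-1,\qquad b_t=\lfloor g_+(t)\rfloor+1,\qquad
w_t=b_t-a_t .
\]
For a path $X$, let $\tau(X)=\inf\{t:X_t\notin(a_t,b_t)\}$. We write
$\tau^s=\tau(S^s)$ and $\tau=\tau^0$. Our answers are expressed through the
static survival probability
\[
\phi(n)=\Prob(\tau>n).
\]

\subsection{Earlier Work And Dynamical Percolation}

For $g_-(t)=k+K\sqrt t$ and $g_+\equiv\infty$, it is proved in
\cite{FNRS07,FNRS09} that $\T$ is nonempty when $K$ is large, that
$\dim_H\T\to1$ as $K\to\infty$, and that $\dim_H\T\le1-2p(K)$, where $p(K)$ is
Sato's exponent~\cite{S77}. The upper and lower bounds there do not match, and
the lower bound gives nothing for small $K$. The same papers rule out two-sided
confinement by $k+K\sqrt t$ for small $K$. Jenkins~\cite{J11} proved that
two-sided confinement does occur for large $K$, and gave upper and lower bounds
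on the dimension. He also showed that times with
$\limsup_t S^s(t)/\sqrt{t\log t}\ge\gamma$ exist for small $\gamma$ but not for
large $\gamma$. For these he obtained a lower bound on the dimension and left the
upper bound open. To our knowledge, these are the strongest earlier results.

The corresponding questions have sharp answers in dynamical percolation.
H\"aggstr\"om, Peres and Steif~\cite{HPS97} gave a necessary and sufficient
condition for exceptional times on spherically symmetric trees. On the
triangular lattice, existence was proved by Schramm and Steif~\cite{SS10}, and
the dimension was found by Garban, Pete and Schramm~\cite{GPS10}. We use the
second moment and energy methods of these papers. What is new here is the set of
estimates for the web that makes these methods sharp.

\subsection{Main Results}

Define
\begin{equation}\label{defL}
L(n)=\sum_{t=1}^n\frac1{\min(\sqrt t,w_t)},\qquad
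n_j=\min\{n:L(n)\ge2^j\},\qquad
J_N=\sum_{j=0}^N\frac{2^{-j}}{\phi(n_j)} .
\end{equation}
The quantity $L(n)$ will bound the expected number of pivotal arrows given
$\tau>n$. Our first result (Theorems~\ref{tame} and~\ref{exist}) is that, with
absolute constants,
\[
\frac c{J_N}\le\Prob(\exists s\in[0,1]:\tau^s>n_N)\le\frac C{J_N}.
\]
Consequently $\T$ is almost surely nonempty if $J_\infty<\infty$, and almost
surely empty otherwise. Nothing beyond monotonicity is required of $g_\pm$. If
$\inf_t w_t/\sqrt t>0$, which covers every one-sided boundary, then
$n_j\asymp4^j$ and the test becomes
\begin{equation}\label{simple}
\T\ne\emptyset\quad\Longleftrightarrow\quad
\sum_{n\ge1}\frac1{n^{3/2}\phi(n)}<\infty .
\end{equation}

The second result (Theorem~\ref{dimension}) is the formula
\begin{equation}\label{dimformula}
\dim_H\T=\max(0,1-\theta_g),\qquad
\theta_g=\limsup_{n\to\infty}\frac{2\log(1/\phi(n))}{\log n},
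\end{equation}
again for all monotone boundaries. Theorem~\ref{explicit} evaluates the test and
the formula in the classical cases. It shows that the bound $1-2p(K)$
of~\cite{FNRS07} is the exact dimension for every $K>0$. It also locates the
one-sided and two-sided thresholds stated in the abstract, and shows that there
are no exceptional times at either threshold. Finally, Theorem~\ref{fast} gives
the sharp constant and the dimensions for Jenkins' superdiffusive times.

The main tool, proved in Section~\ref{pairs}, is a heat kernel bound for $S^s$
that holds conditionally on \emph{every} realization of $S^0$.
Sections~\ref{tameness} and~\ref{existence} contain the two halves of the test.
Section~\ref{hausdorff} treats dimensions and Section~\ref{super} treats
superdiffusive times. Estimates that involve only one static walk are proved in
Appendix~\ref{appendix}.

Unless stated otherwise, $c,C$ are positive absolute constants that may change
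from line to line, and $x\lesssim y$ means $x\le Cy$. The terms of the sum $L(n)$
are nonincreasing and at most $1$. Hence $L(2n)\le2L(n)$, and
\begin{equation}\label{scales}
L(n)\ge\sqrt n,\qquad 2^j\le L(n_j)\le2^{j+1},\qquad n_j\le4^j,\qquad
n_{j+1}\ge2n_j-1 .
\end{equation}

\section{Pairs Of Paths}
\label{pairs}

Fix $0<s\le1$. Let $X=S^0$, $Y=S^s$ and $\kappa=1-e^{-s}\in[s/2,s]$, and let
$\G_t$ be generated by $X$ and $Y$ up to time $t$. As observed
in~\cite{HW09,FNRS07}, $(X,Y)$ is a sticky pair: given $\G_t$, the increments
$\Delta X_t=X_{t+1}-X_t$ and $\Delta Y_t=Y_{t+1}-Y_t$ are fair signs with
\begin{equation}\label{sticky}
\E[\Delta X_t\,\Delta Y_t\mid\G_t]=e^{-s}\,1_{\{X_t=Y_t\}} .
\end{equation}

\subsection{One Path Conditioned On The Other}

By~(\ref{sticky}), conditionally on the whole path $X$, the path $Y$ is a
time-inhomogeneous Markov chain. From $y\ne X_t$ it takes a fair step. From $X_t$
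it moves to $X_{t+1}$ with probability $1-\kappa/2$, and to the other neighbor
with probability $\kappa/2$. Call this kernel $P_t$.

\begin{lemma}\label{nash}
The following hold for every realization of $X$.
\begin{enumerate}
\item[(i)] For $0\le u\le t$,
$\displaystyle\ \Prob(Y_t=X_t\mid X,\G_u)\le\frac4{s\sqrt{t-u+1}}$.
\item[(ii)] If $s\le n^{-1/2}$, then
$\Prob(\tau(Y)>n\mid X)\lesssim e^{-sL(n)/24}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We apply Nash's method~\cite{N58} with a moving reference measure;
see~\cite{DHZ17} for other time-inhomogeneous uses of the method. On $t+2\Z$, put
$m_t(X_t)=1/\kappa$ and $m_t(y)=1$ for $y\ne X_t$. Then $m_t(y)P_t(y,y\pm1)$
equals $1/\kappa-1/2$ on the edge used by $X$, and $1/2$ on every other edge. It
follows that $m_tP_t=m_{t+1}$. It also follows that the time reversal of the
chain with respect to $(m_t)$ is a chain of the same kind, attached to the
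reversed path.

Let $f\ge0$ be a finitely supported density with respect to $m_t$, of total mass
at most $1$, and let $Qf$ be the density one step later with respect to
$m_{t+1}$. Write
\[
V(f)=\sum_y m_t(y)f(y)^2,\qquad D(f)=\sum_y(f(y+2)-f(y))^2 .
\]
The value $Qf(y)$ is an average of $f(y-1)$ and $f(y+1)$ with weights $p$ and
$1-p$, where $p=1/2$ unless $y=X_{t+1}$. In that case the weights are $\kappa/2$
and $1-\kappa/2$. In both cases $m_{t+1}(y)p(1-p)\ge1/4$. Summing the variances
of these averages gives
\begin{equation}\label{dissipate}
V(Qf)\le V(f)-\tfrac14D(f).
\end{equation}

(i) We have $V(f)\le\max f$. Since $m_t\ge1$, we also have
\[
2(\max f)^2\le\sum_y|f(y+2)^2-f(y)^2|\le2\sqrt{D(f)V(f)} .
\]
Thus $D(f)\ge V(f)^3$, and~(\ref{dissipate}) yields
$V(Qf)^{-2}\ge V(f)^{-2}+1/2$. A point mass has $V\le1$, so after $k$ steps
$V\le(1+k/2)^{-1/2}$. The same holds for the reversed chain.

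The ratio $\Prob(Y_t=X_t\mid X,Y_u=y)/m_t(X_t)$ is the inner product in
$L^2(m_v)$, with $v=\lfloor(u+t)/2\rfloor$, of the forward density from $(y,u)$
and the backward density from $(X_t,t)$. Each has run for at least $(t-u-1)/2$
steps. By Cauchy--Schwarz the ratio is at most $2/\sqrt{t-u+1}$. Since
$m_t(X_t)\le2/s$, this proves~(i).

(ii) Let $u$ be the last time in $[0,n]$ with $w_u\le1/s$. Then
\[
sL(n)\le2s\sqrt n+s^2n+s\sum_{t<u}\frac1{w_t}\le3+s\sum_{t<u}\frac1{w_t}.
\]
If there is no such $u$, then $sL(n)\le3$ and there is nothing to prove.

Let $f_t$ be the density of $Y_t$ on $\{\tau(Y)>t\}$, given $X$. For $t\le u$,
its support has $m_t$-measure at most $w_t+1/\kappa\le3/s$. As $f_t$ vanishes
outside $(a_t,b_t)$, we have $(\max f_t)^2\le w_tD(f_t)$. Hence
$D(f_t)\ge sV(f_t)/(3w_t)$. Using~(\ref{dissipate}), $f_{t+1}\le Qf_t$ and
$V(f_0)=\kappa\le s$, we get
\[
V(f_u)\le s\exp\Big(-\frac s{12}\sum_{t<u}\frac1{w_t}\Big).
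\]
Finally, $\Prob(\tau(Y)>n\mid X)\le(3V(f_u)/s)^{1/2}$ by Cauchy--Schwarz.
\end{proof}

\subsection{A Decorrelation Inequality}

Any function $F$ of the first $n$ steps of the walk has a martingale expansion
\[
F(S)=\E F+\sum_{t<n}\delta_t(S)\,(S(t+1)-S(t)),
\]
where $\delta_t$ depends only on the first $t$ steps.

\begin{proposition}\label{decor}
The covariance of $F(X)$ and $F(Y)$ is nonincreasing in $s$. It equals
\begin{equation}\label{covid}
e^{-s}\sum_{t<n}\E[\delta_t(X)\delta_t(Y);\,X_t=Y_t],
\end{equation}
and it is at most
\begin{equation}\label{covbound}
\sum_{t<n}\min\Big(1,\frac4{s\sqrt{t+1}}\Big)\,\E\delta_t^2 .
\end{equation}
\end{proposition}

\begin{proof}
In terms of the Fourier--Walsh expansion of $F(S)$ in the arrows, the covariance
is $\sum_{A\neq\emptyset}\hat F(A)^2e^{-s|A|}$, which gives the monotonicity.
Both martingale expansions are martingales for $(\G_t)$, so~(\ref{covid}) follows
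from~(\ref{sticky}). The pair is exchangeable, so the $t$-th expectation
in~(\ref{covid}) is at most $\E[\delta_t(X)^2;X_t=Y_t]$. Now condition on $X$ and
apply Lemma~\ref{nash}(i) with $u=0$.
\end{proof}

\subsection{The Survival Martingale}

For $t\le n$ and $x\in\Z$, let $h_n(t,x)$ be the probability that a walk started
from $x$ at time $t$ lies in $(a_u,b_u)$ for all $u\in[t,n]$. The martingale of
$F=1_{\{\tau>n\}}/\phi(n)$ and its coefficients are
\[
M_t=M^n_t=\frac{1_{\{\tau>t\}}\,h_n(t,S(t))}{\phi(n)},\qquad
\delta_t=\frac{1_{\{\tau>t\}}\,\nabla h_n(t,S(t))}{\phi(n)},
\]
where $\nabla h(t,x)=\frac12[h(t+1,x+1)-h(t+1,x-1)]$. Except in
Section~\ref{super}, $\delta_t$ refers to this $F$ from now on. Note that
$\E M_t^2=1+\sum_{u<t}\E\delta_u^2$. We also set
\[
R_n(s)=\frac{\Prob(\tau^0>n,\ \tau^s>n)}{\phi(n)^2}.
\]
The next two lemmas are proved in Appendix~\ref{appendix}.

\begin{lemma}\label{moments}
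For $t\le n$, we have $\E M_t^2\lesssim\phi(t)^{-1}$ and
$\E M_t^4\lesssim\phi(t)^{-3}$.
\end{lemma}

\begin{lemma}\label{slow}
\begin{enumerate}
\item[(i)] For integers $t,k\ge0$ and $1\le r\le w_t$,
\[
\phi(t+r^2+k)\ge c\,e^{-Ck/r^2}\phi(t+r^2).
\]
\item[(ii)] For $1\le m\le n$,
$\ \phi(n)\ge c\exp(-CnL(m)^2/m^2)\,\phi(m)$.
\end{enumerate}
\end{lemma}

We will need one consequence of Lemma~\ref{moments} for pairs.

\begin{lemma}\label{holder}
If $u\le t\le n$ and $G\in\G_u$, then
\[
\E[M_t(X)^2;G]\lesssim\phi(t)^{-1}\,\Prob(G\mid\tau(X)>u)^{1/4}.
\]
\end{lemma}

\begin{proof}
Apply Cauchy--Schwarz and Lemma~\ref{moments} twice:
\begin{align*}
\E[M_t(X)^2;G]&\lesssim\phi(t)^{-3/2}\,\Prob(G,\tau(X)>t)^{1/2},\\
\Prob(G,\tau(X)>t)&=\phi(t)\,\E[M^t_u(X);G]
\lesssim\phi(t)\,\Prob(G\mid\tau(X)>u)^{1/2}.\qedhere
\end{align*}
\end{proof}

\section{Tameness}
\label{tameness}

Throughout this section and the next, we write
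\[
A_j=1/\phi(n_j),\qquad B_j=2^{-j}A_j,\qquad\text{so that}\qquad
J_N=\sum_{j\le N}B_j .
\]

\begin{theorem}\label{tame}
For all $N\ge0$, $\ \Prob(\exists s\in[0,1]:\tau^s>n_N)\le C/J_N$. In particular,
if $J_\infty=\infty$ then $\T=\emptyset$ almost surely.
\end{theorem}

The proof rests on a count of pivotal arrows. Let $\xi$ be a static
configuration, and let $\xi^{[z]}$ be $\xi$ with the arrow at $z$ reversed.
Regarding $\tau$ as a function of the configuration, put
\[
\Pi(m,n)=\sum_z\Prob\big(\tau(\xi)>n,\ \tau(\xi^{[z]})\le m\big).
\]

\begin{lemma}\label{pivotal}
For $1\le m\le n$, $\ \Pi(m,n)\lesssim L(m)\phi(n)$.
\end{lemma}

\begin{proof}
Only the sites $z=(S(t),t)$ with $t<m$ and $\tau>t$ contribute. Condition on the
path up to time $t$, with $S(t)=x$. Let $U$ and $U'$ be the web paths from $x-1$
and $x+1$ at time $t+1$. With probability $1/2$, the original path continues as
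$U'$ and the modified one as $U$. In that case we need $U'$ to survive until time
$n$ and $U$ to exit by time $m$. This exit must be on the left, since $U\le U'$.

Write $h=h_n$. Let $k(t,x)$ be the probability that a walk from $x$ at time $t$
first exits on the left and does so by time $m$. The probability of the event
just described for $(U,U')$ is
\[
k(t+1,x-1)h(t+1,x+1)-k(t+1,x+1)h(t+1,x-1).
\]
This is the switching argument of Karlin and McGregor~\cite{KM59}. The first
product is the probability of the event for two independent walks, and we must
remove the pairs that meet before $U$ exits. Exchanging the paths after their
first meeting maps these bijectively onto the pairs in which $U'$ exits on the
left by time $m$ while $U$ survives.

The last display equals $2(k\nabla h-h\nabla k)(t,x)$. The case in which the
original path steps left is symmetric. Let $\delta^-_t$ and $\delta_t^+$ be the
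martingale coefficients of the indicators of a left exit and of a right exit by
time $m$. We obtain
\begin{equation}\label{pivsum}
\Pi(m,n)\le\phi(n)\sum_{t<m}
\E\big[\,2|\delta_t|+M_t(|\delta_t^-|+|\delta_t^+|)\big].
\end{equation}

We now divide time into blocks. Let $t_0=0$, $r_0=1$, and
\[
t_{i+1}=t_i+r_i^2,\qquad r_{i+1}=\min(2r_i,w_{t_{i+1}}).
\]
Then $r_i\le w_{t_i}$ and $r_i\le r_{i+1}\le2r_i$. By Lemma~\ref{slow}(i) and
$\phi(1)\ge1/2$, we have $\phi(t_{i+1})\ge c\phi(t_i)$ for all $i$. With sums
taken over $t_i\le t<\min(t_{i+1},m)$, Lemma~\ref{moments} therefore gives
\[
\sum_t\E\delta_t^2\lesssim\frac1{\phi(t_i)},\qquad
\sum_t\E M_t^2\lesssim\frac{r_i^2}{\phi(t_i)} .
\]
Also $\sum_t\Prob(\tau>t)\le r_i^2\phi(t_i)$. Moreover
$\sum_t\E(\delta_t^\pm)^2\le\phi(t_i)$, because the martingale of either
indicator lies in $[0,1]$ and stops at $\tau$. As $\delta_t$ vanishes on
$\{\tau\le t\}$, Cauchy--Schwarz shows that block $i$ contributes at most $Cr_i$
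to the sum in~(\ref{pivsum}).

It remains to show that $\sum_{i:\,t_i<m}r_i\lesssim L(m)$. If $i\ge1$ and
$r_i=w_{t_i}$, then
\[
L(t_i)-L(t_{i-1})\ge r_{i-1}^2/w_{t_i}\ge r_i/4 ,
\]
so these terms add up to at most $4L(m)$. The other terms with $i\ge1$ satisfy
$r_i=2r_{i-1}\le2\sqrt m$, and each is at least twice the previous such term.
They add up to at most $4\sqrt m\le4L(m)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tame}]
The event $\Omega_N=\{\tau>n_N\}$ depends on finitely many arrows. These form a
reversible Markov chain whose generator $\mathcal L$ flips each arrow at rate
$1/2$. Set
\[
\mathcal E(f,f')=\E[f\,(1-\mathcal L)f']
=\E[ff']+\frac14\sum_z\E\big[(f(\xi^{[z]})-f(\xi))(f'(\xi^{[z]})-f'(\xi))\big].
\]
We recall the Dirichlet principle. Let $H$ be the hitting time of $\Omega_N$, and
let $v(\xi)=\E_\xi e^{-H}$. Then $v=1$ on $\Omega_N$ and $(1-\mathcal L)v=0$
elsewhere. So every $f$ equal to $1$ on $\Omega_N$, including $v$ itself,
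satisfies $\mathcal E(f,v)=\E v$. By Cauchy--Schwarz $\E v\le\mathcal E(f,f)$,
and thus $\Prob(H\le1)\le e\,\mathcal E(f,f)$.

Let $f_j=1_{\{\tau>n_j\}}$. For $i\le j$, Lemma~\ref{pivotal} gives
\[
\mathcal E(f_i,f_j)=\phi(n_j)+\tfrac12\Pi(n_i,n_j)\lesssim2^i\phi(n_j)
=2^{i-j}/B_j .
\]
The function $f=J_N^{-1}\sum_{j\le N}B_jf_j$ equals $1$ on $\Omega_N$, and
\[
\mathcal E(f,f)\lesssim J_N^{-2}\sum_{i\le j\le N}2^{i-j}B_i\le2/J_N .
\]
This proves the inequality. The last assertion follows by stationarity.
\end{proof}

\section{Existence Of Exceptional Times}
\label{existence}

\begin{theorem}\label{exist}
For all $N\ge0$, $\ \Prob(\exists s\in[0,1]:\tau^s>n_N)\ge c/J_N$. If
$J_\infty<\infty$, then $\T\ne\emptyset$ almost surely.
\end{theorem}

We deduce the theorem from the following estimate. Inequality~(\ref{covbound})
alone would lose a logarithm here. To avoid that loss, we also use the fact that
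$Y$ has to survive.

\begin{lemma}\label{energy}
For $n=n_N$, $\ \int_0^1R_n(s)\,ds\lesssim J_N$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{exist}]
Let $E_n=\{s\in[0,1]:\tau^s>n\}$. Its Lebesgue measure has mean $\phi(n)$ and
second moment at most $2\phi(n)^2\int_0^1R_n(s)\,ds$. Cauchy--Schwarz and
Lemma~\ref{energy} give the first claim.

Suppose that $J_\infty<\infty$. If $\lim_n\phi(n)>0$, then $0\in\T$ with positive
probability. If $\phi(n)\to0$, then almost surely
\begin{equation}\label{closure}
\bigcap_n\overline{E_n}=\T\cap[0,1].
\end{equation}
Indeed, a point $s$ of the left side that is not in $\T$ must be a ring time of
some clock, with $\tau(\xi^{s-})=\infty$. There are countably many rings, and the
configuration just before any given ring of a given clock is uniformly
distributed. So almost surely there is no such point. By compactness and the
first claim, $\T\cap[0,1]$ is nonempty with positive probability. In both cases,
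ergodicity of $s\mapsto\xi^s$ completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{energy}]
Put $n_{-1}=0$. On $\{X_t=Y_t\}$, the product $\delta_t(X)\delta_t(Y)$ equals
$\delta_t(X)^21_{\{\tau(Y)>t\}}$. So~(\ref{covid}) gives
$R_n(s)\le1+\sum_{j=0}^N\Gamma_j(s)$, where
\[
\Gamma_j(s)=\sum_{n_{j-1}\le t<n_j}
\E[\delta_t(X)^2;\ X_t=Y_t,\ \tau(Y)>t].
\]
Lemma~\ref{moments} gives $\Gamma_j(s)\lesssim A_j$. Hence the range
$s\le2^{3-j}$ contributes at most $CB_j$ to $\int_0^1\Gamma_j$. For $4\le d\le j$,
let $I_{j,d}$ be the integral of $\Gamma_j$ over $2^{d-1-j}<s\le2^{d-j}$. We will
prove that
\begin{equation}\label{claim}
I_{j,d}\lesssim e^{-cd^{1/5}}\big(B_j+B_{j-\lfloor d/2\rfloor}\big).
\end{equation}
Summing over $j$ and then over $d$ proves the lemma, because $J_N\ge B_0\ge1$.

Define
\[
\Lambda_l=2^l/\sqrt{n_l},\qquad
q_l(s)=\Prob(\tau(Y)>n_l\mid\tau(X)>n_l)=\phi(n_l)R_{n_l}(s).
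\]
Let $l\le j-2$. In $\Gamma_j$, replace $\{\tau(Y)>t\}$ by the larger event
$\{\tau(Y)>n_l\}$, and apply Lemma~\ref{nash}(i) with $u=n_{j-2}$.
By~(\ref{scales}), $t-u+1\ge n_{j-2}$. Orthogonality of martingale increments then
gives
\[
\Gamma_j(s)\lesssim\min\Big(1,\frac1{s\sqrt{n_{j-2}}}\Big)\,
\E[M_{n_j}(X)^2;\,\tau(Y)>n_l].
\]
By Lemma~\ref{holder}, it follows that
\begin{equation}\label{Ijd}
I_{j,d}\lesssim B_j\min(2^d,\Lambda_{j-2})\,\sup_sq_l(s)^{1/4}
\qquad\text{for each }l\le j-2,
\end{equation}
where the supremum is over the range of integration.

We have two bounds on $q_l$. It is nonincreasing in $s$, so
Lemma~\ref{nash}(ii), applied at $\min(s,n_l^{-1/2})$, gives
\begin{equation}\label{q1}
q_l(s)\lesssim\exp\big(-c\min(2^ls,\Lambda_l)\big).
\end{equation}
Next, for $i\le l$, split the sum~(\ref{covbound}) for $R_{n_l}$ at $t=n_i$ and
use Lemma~\ref{moments}. This gives
\begin{equation}\label{q2}
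q_l(s)\lesssim\frac{A_i}{A_l}+\frac{\Lambda_i}{2^is}.
\end{equation}
Take $i=j-\lfloor d/2\rfloor$, so that $0\le i\le j-2$. In the range of
integration, $2^is\ge2^{d/2-1}$ and $2^{j-2}s\ge2^{d-3}$. There are three cases.

\emph{Case 1: $\Lambda_{j-2}\ge d^{1/5}$.} Let
$y=\min(2^d,\Lambda_{j-2})\ge d^{1/5}$. Then (\ref{Ijd}) and~(\ref{q1}) with
$l=j-2$ give $I_{j,d}\lesssim B_j\,ye^{-cy}$, which implies~(\ref{claim}).

\emph{Case 2: $\Lambda_{j-2}<d^{1/5}\le\Lambda_i$.} The same inequalities with
$l=i$ give $I_{j,d}\lesssim B_j\,d^{1/5}e^{-cd^{1/5}}$, which
implies~(\ref{claim}).

\emph{Case 3: $\Lambda_{j-2}<d^{1/5}$ and $\Lambda_i<d^{1/5}$.} By
Lemma~\ref{slow}(ii) and~(\ref{scales}),
\[
A_j/A_{j-2}\lesssim\exp(C\Lambda_{j-2}^4)\le\exp(Cd^{4/5})\lesssim2^{d/4}.
\]
Since $A_i/A_j\lesssim2^{-d/2}B_i/B_j$, inequality~(\ref{q2}) gives
$q_{j-2}(s)\lesssim2^{-d/4}(B_i/B_j+1)$. Then~(\ref{Ijd}) with $l=j-2$ yields
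\[
I_{j,d}\lesssim d^{1/5}2^{-d/16}B_j(B_i/B_j+1)^{1/4}
\le d^{1/5}2^{-d/16}(B_i+B_j).
\]
This proves~(\ref{claim}) in the last case.
\end{proof}

\section{Hausdorff Dimension Of Exceptional Times}
\label{hausdorff}

Recall $\theta_g\in[0,\infty]$ from~(\ref{dimformula}). We use the convention
$\dim_H\emptyset=0$.

\begin{theorem}\label{dimension}
For all nondecreasing $g_\pm$, almost surely $\dim_H\T=\max(0,1-\theta_g)$.
\end{theorem}

By stationarity and ergodicity, it suffices to prove the lower bound with
positive probability, and the upper bound almost surely, for $\T\cap[0,1]$.

\subsection{Lower Bound}

If $\lim_n\phi(n)>0$, then $\T\cap[0,1]$ has positive Lebesgue measure with
positive probability. So assume that $\phi(n)\to0$, and let
$0<\alpha<1-\theta_g$. By~(\ref{covbound}) and Lemma~\ref{moments},
\[
\int_0^1s^{-\alpha}R_n(s)\,ds
\le C_\alpha\Big(1+\sum_{t<n}(t+1)^{(\alpha-1)/2}\,\E\delta_t^2\Big)
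\le C_\alpha'\sum_{j\ge0}\frac{2^{j(\alpha-1)}}{\phi(4^j)} .
\]
The last series converges, because $1/\phi(4^j)\le2^{j(\theta_g+o(1))}$.

Thus the measures $\mu_n(ds)=1_{E_n}(s)\,ds/\phi(n)$ have expected mass $1$, and
their $\alpha$-energies $\iint|s-s'|^{-\alpha}d\mu_n\,d\mu_n$ are bounded in mean.
The energy dominates the squared mass. By the Paley--Zygmund and Markov
inequalities, there is a constant $C'$ such that, with probability bounded away
from zero, $\mu_n$ has mass at least $1/2$ and energy at most $C'$. With positive
probability this happens for infinitely many $n$. A weak limit along these $n$ is
a nonzero measure of finite $\alpha$-energy, and by~(\ref{closure}) it is carried
by $\T\cap[0,1]$. On this event $\dim_H(\T\cap[0,1])\ge\alpha$.

\subsection{Upper Bound}

The stationary process $\xi^s$ enters $\{\tau>n\}$ at mean rate $\Pi(n,n)/2$. By
Lemma~\ref{pivotal}, an interval of length at most $1/L(n)$ therefore meets $E_n$
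with probability at most $C\phi(n)$. Taking expectations in Lemma~\ref{nash}(ii)
with $s=n^{-1/2}$ shows that $L(n)\lesssim\sqrt n\log(2/\phi(n))$.

Let $\max(0,1-\theta_g)<\alpha<1$. Divide $[0,1]$ into $\lceil L(n)\rceil$ equal
intervals and keep those that meet $E_n$. They cover $\T\cap[0,1]$, and the
expected sum of the $\alpha$-th powers of their lengths is at most
\[
CL(n)^{1-\alpha}\phi(n)\lesssim n^{(1-\alpha)/2}\,\phi(n)\log(2/\phi(n)).
\]
Since $1-\alpha<\theta_g$, this tends to zero along a subsequence. By Fatou's
lemma, $\T\cap[0,1]$ almost surely has zero $\alpha$-dimensional Hausdorff
measure. This completes the proof of Theorem~\ref{dimension}.\qed

\subsection{Explicit Boundaries}

For $K>0$, let $\theta(K)$ be the root in $(0,1)$ of
\begin{equation}\label{thetaK}
\int_0^\infty\big(e^{Ku-u^2/2}-1\big)u^{-\theta-1}\,du=0,
\end{equation}
and let $\theta(0)=1$. The root exists and is unique. Indeed, the integrand
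changes sign only at $u=2K$, so $(2K)^\theta$ times the integral increases
strictly from $-\infty$ to $+\infty$ on $(0,1)$. Expanding $e^{Ku}$
turns~(\ref{thetaK}) into
\[
\frac{\sin(\pi\theta/2)\,\Gamma(1+\theta/2)}\pi
\sum_{n\ge1}\frac{(\sqrt2K)^n}{n!}\,\Gamma\Big(\frac{n-\theta}2\Big)=1,
\]
so $\theta(K)=2p(K)$ in the notation of~\cite{FNRS07}.

For finite $K_\pm\ge0$ with $K_-+K_+>0$, let $\theta(K_-,K_+)$ be the lowest
Dirichlet eigenvalue of $\psi\mapsto-\psi''+y\psi'$ on $(-K_-,K_+)$. Let
$K_c=1.3069\ldots$ be the positive zero of
\begin{equation}\label{Kc}
y\mapsto e^{y^2/2}-y\int_0^ye^{u^2/2}\,du .
\end{equation}

\begin{theorem}\label{explicit}
Each of the following holds almost surely.
\begin{enumerate}
\item[(a)] Let $g_+\equiv\infty$ and $g_-(t)=K\sqrt t+O(1)$. Then
$\T\ne\emptyset$ if and only if $K>0$, and $\dim_H\T=1-\theta(K)$.
\item[(b)] Let $g_\pm(t)=K_\pm\sqrt t+O(1)$ with $K_-+K_+>0$. Then
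$\T\neq\emptyset$ if and only if $\theta(K_-,K_+)<1$, and in that case
$\dim_H\T=1-\theta(K_-,K_+)$. For $K_-=K_+=K$, the condition is $K>K_c$.
\item[(c)] Let $g_+\equiv\infty$ and $g_-(t)=\beta\sqrt t/\log t+O(1)$. Then
$\T\ne\emptyset$ if and only if $\beta>\sqrt{2\pi}$, and $\dim_H\T=0$.
\end{enumerate}
Moreover, almost surely,
\[
\sup_{s\ge0}\ \liminf_{t\to\infty}\frac{S^s(t)\log t}{\sqrt t}=-\sqrt{2\pi},
\qquad
\inf_{s\ge0}\ \limsup_{t\to\infty}\frac{|S^s(t)|}{\sqrt t}=K_c .
\]
\end{theorem}

The only further input is the following static estimate, which is proved in
Appendix~\ref{appendix}.

\begin{proposition}\label{static}
In cases (a), (b) and (c) respectively, up to constants depending on $g_\pm$,
\[
\phi(n)\asymp n^{-\theta(K)/2},\qquad
\phi(n)\asymp n^{-\theta(K_-,K_+)/2},\qquad
\phi(n)\asymp n^{-1/2}(\log n)^{\beta/\sqrt{2\pi}} .
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{explicit}]
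Insert Proposition~\ref{static} into~(\ref{simple}) and~(\ref{dimformula}). The
function~(\ref{Kc}) is even, is positive on $(-K_c,K_c)$, and solves
$-\psi''+y\psi'=\psi$. Thus $\theta(K_c,K_c)=1$. The lowest eigenvalue is strictly
decreasing in the interval, which gives the last assertion of~(b). The two final
identities follow by applying (c) to $k+\beta\sqrt t/\log(t+e^2)$ and (b) to
$k+K\sqrt t$, for all integers $k\ge1$ and rational $\beta,K>0$.
\end{proof}

\section{Superdiffusive Times}
\label{super}

Proposition~\ref{decor} also gives sharp results for unusually large values of
the walk. Let
\[
\mathcal F_\gamma=\Big\{s\in[0,1]:\
\limsup_{t\to\infty}\frac{S^s(t)}{\sqrt{t\log t}}\ge\gamma\Big\}.
\]

\begin{theorem}\label{fast}
If $\gamma>1$, then $\mathcal F_\gamma=\emptyset$ almost surely. If
$0\le\gamma\le1$, then almost surely $\mathcal F_\gamma$ is dense in $[0,1]$ and
$\dim_H\mathcal F_\gamma=1-\gamma^2$.
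\end{theorem}

\begin{proof}
For the upper bound, divide $[0,1]$ into $\lceil\sqrt n\rceil$ equal intervals.
As in~\cite{FNRS07}, the paths $S^s$ with $s$ in one of these intervals are all
dominated by the path that follows the maximum of each arrow over that interval.
This is a simple walk with drift at most $n^{-1/2}$. By Hoeffding's maximal
inequality, it reaches $\gamma'\sqrt{n\log n}$ by time $n$ with probability at
most $n^{-\gamma'^2/2+o(1)}$.

Let $0<\gamma'<\gamma$, and let $n$ run through $\lceil\lambda^j\rceil$ with
$\lambda>1$ close enough to $1$. Every point of $\mathcal F_\gamma$ then lies in
such an interval for infinitely many $j$. The expected number of these intervals
is at most $n^{(1-\gamma'^2)/2+o(1)}$, and their length is at most $n^{-1/2}$.
Letting $\gamma'\uparrow\gamma$ shows that $\mathcal F_\gamma$ is empty for
$\gamma>1$, and has dimension at most $1-\gamma^2$ otherwise. By symmetry, we also
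get that almost surely, for every $s\in[0,1]$,
\begin{equation}\label{envelope}
|S^s(t)|\le2\sqrt{t\log t}\quad\text{for all large }t.
\end{equation}

For the lower bound we follow the approach to limsup random fractals
in~\cite{KPX00}. Let $0<\gamma<1$ and
\[
G_n=\big\{s\in[0,1]:\ S^s(n)-S^s(\lfloor n/\log n\rfloor)
\ge\gamma\sqrt{n\log n}\big\}.
\]
Then $p_n=\Prob(s\in G_n)=n^{-\gamma^2/2+o(1)}$. The martingale coefficients of
this event vanish for $t<\lfloor n/\log n\rfloor$. So~(\ref{covbound}) gives, for
$0<\alpha<1$,
\[
\mathrm{Cov}\big(1_{G_n}(s),1_{G_n}(s')\big)
\le4p_n\Big(\frac{\log n}n\Big)^{\alpha/2}|s-s'|^{-\alpha}.
\]
Let $\gamma^2<\alpha<1$, and let $\mu$ be a deterministic probability measure on
$[0,1]$ of finite $\alpha$-energy. For each open interval $I$ with $\mu(I)>0$, the
variable $\mu(I\cap G_n)$ has mean $p_n\mu(I)$ and variance $o(p_n^2)$. It is
therefore positive with probability tending to one.

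Now $G_n$ is a finite union of intervals and $\mu$ has no atoms. Hence, almost
surely, each open set $\bigcup_{n\ge m}\mathrm{int}\,G_n$ has dense intersection
with the support of $\mu$. By Baire's theorem, the intersection of these sets over
$m$ contains a dense $G_\delta$ subset of the support. By~(\ref{envelope}), this
intersection is contained in $\mathcal F_\gamma$.

By Frostman's lemma, $\mathcal F_\gamma$ thus almost surely meets any given
compact subset of $[0,1]$ of dimension greater than $\gamma^2$. A jointly
measurable random subset of $[0,1]$ with this property has dimension at least
$1-\gamma^2$ almost surely \cite[Lemma~3.4]{KPX00}. Taking $\mu$ to be Lebesgue
measure shows that $\mathcal F_\gamma$ contains a dense $G_\delta$ subset of
$[0,1]$ for each $\gamma<1$. The same is then true of
$\mathcal F_1=\bigcap_{k\ge2}\mathcal F_{1-1/k}$. The case $\gamma=0$ follows by
monotonicity.
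\end{proof}

\appendix

\section{Estimates For A Single Walk}
\label{appendix}

Since the intervals $(a_t,b_t)$ increase and the steps are $\pm1$, we always have
$S(\tau)\in\{a_\tau,b_\tau\}$ on $\{\tau<\infty\}$.

\begin{proof}[Proof of Lemma~\ref{moments}]
This is a discrete version of the reverse H\"older inequality for concave
functions under log-concave measures; compare~\cite{B74}. The case $t=n$ is
immediate, so let $t<n$ and $h=h_n(t,\cdot)$. Shifting a path one unit later in
time shows that $h_n(t,x)\le h_n(t+1,x)$. Hence, for $a_t<x<b_t$,
\[
h(x)=\tfrac12[h_n(t+1,x-1)+h_n(t+1,x+1)]\ge\tfrac12[h(x-1)+h(x+1)].
\]
So $h$ is concave and nonnegative on the integers of $[a_t,b_t]$.

Let $\nu$ be the law of $S(t)$ given $\tau>t$. It is log-concave on $t+2\Z$,
because log-concavity is preserved by convolution with a step and by restriction
to an interval. Put $\bar h=\int h\,d\nu=\phi(n)/\phi(t)$. The lemma is equivalent
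to $\int h^p\,d\nu\lesssim\bar h^p$ for $p=2,4$.

The set $\{h>4\bar h\}$ is an interval of $\nu$-measure at most $1/4$, and we may
assume that it is nonempty. One of its two sides has measure at least $3/8$. By
symmetry, suppose that it is the left side, and let $y$ be the largest integer on
that side. Then $y>a_t$ and $h(y)\le4\bar h<h(y+1)$. Concavity and nonnegativity
force $a_t>-\infty$. With $r=y-a_t$, they also give
\[
h(x)\le4\bar h\,\max\big(1,(x-a_t)/r\big).
\]
Under $\nu$, the positive variable $x-a_t$ exceeds $r$ with probability at most
$5/8$. Its tail function is log-concave along its lattice of spacing $2$, so
$\nu(x-a_t\ge2+2kr)\le(5/8)^k$ for all integers $k\ge0$. The moments of
$(x-a_t)/r$ are therefore bounded by absolute constants.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{slow}]
Since $w_u\ge3$ for $u\ge1$, a surviving walk always has an allowed step. So
$\phi(u+1)\ge\phi(u)/2$. This proves (i) for $r\le3$ and (ii) for $m=1$.

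(i) Let $r\ge4$ and $R=\lfloor r/2\rfloor$, and condition on $\tau>t$. Put
\[
Z_u=\min(S(u)-a_u,\ b_u-S(u),\ R),\qquad\sigma=\inf\{u\ge t:Z_u=R\}.
\]
Let $t\le u<\sigma\wedge\tau$. Because $w_u\ge2R$, a step away from the nearer
boundary gives $Z_{u+1}\ge Z_u+1$. The other step gives $Z_{u+1}\ge Z_u-1\ge0$.
Hence $Z_u^2-u$ is a submartingale up to $\sigma\wedge\tau$. As $Z_\tau=0$, we get
$\E[\sigma\wedge\tau-t]\le R^2\,\Prob(\sigma<\tau)$, and therefore
\[
\Prob(\tau>t+r^2)\le\Prob(\sigma<\tau)+\Prob(\sigma\wedge\tau-t>r^2)
\le2\,\Prob(\sigma<\tau).
\]
On $\{\sigma<\tau\}$, the walk stays at distance less than $R$ from $S(\sigma)$
for $r^2+k$ further steps with probability at least
$\cos^{r^2+k}(\pi/(2R))\ge ce^{-Ck/r^2}$. In that case $\tau>t+r^2+k$, which
proves~(i).

(ii) For $m\ge2$, let $u=\lceil m/2\rceil$ and
$r=\lfloor\min(\sqrt{m/2},w_u)\rfloor$. Since $L(m)\ge u/\min(\sqrt u,w_u)$, we
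have $r\ge cm/L(m)$. Apply (i) with $t=m-r^2\ge u$ and $k=n-m$.
\end{proof}

Survival exponents for square-root boundaries are classical
\cite{B67,S77,U80,GP83}, and precise asymptotics based on space-time harmonic
functions are obtained in~\cite{DSTW25}. We do not regard
Proposition~\ref{static} as essentially new. We include a proof because the
critical cases of Theorem~\ref{explicit} require this particular form.

\begin{proof}[Proof of Proposition~\ref{static}]
Constants in this proof may depend on $g_\pm$. In all three cases
$w_t\ge c\sqrt t$, so Lemma~\ref{slow}(ii) gives
$\phi(\lfloor n/2\rfloor)\le C\phi(n)$. It therefore suffices to treat $n=2^j$. We
first show that
\begin{equation}\label{spread}
\sup_x\Prob(S(n)=x\mid\tau>n)\le\frac C{\sqrt n},\qquad
\E[\,|S(n)|^p\mid\tau>n]\le C_p\,n^{p/2}
\end{equation}
for all $n,p\ge1$. The first bound follows by ignoring the boundaries after time
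$\lfloor n/2\rfloor$. For the second, write $S(n)$ as the sum of its increments
over the intervals $[\lfloor n2^{-i-1}\rfloor,\lfloor n2^{-i}\rfloor]$. The $i$-th
increment is independent of $\{\tau>\lfloor n2^{-i-1}\rfloor\}$. Its conditional
$L^p$ norm is thus at most $C_p\,C^{(i+1)/p}\,2^{-i/2}\sqrt n$, and this is
summable in $i$ when $p$ is large.

\emph{Eigenfunctions.} The function $t^{\theta/2}\psi(x/\sqrt t)$ is annihilated
by $\partial_t+\frac12\partial_x^2$ exactly when $-\psi''+y\psi'=\theta\psi$. In
case (b) we use the positive Dirichlet eigenfunction, extended to $\mathbb R$ as a
solution of this equation. In the one-sided cases we use
\[
\psi_\theta(y)=\int_0^\infty\big((y+u)^2-1\big)e^{-yu-u^2/2}u^{1-\theta}\,du .
\]
This is smooth in $(\theta,y)\in(0,2)\times\mathbb R$. All its derivatives grow at
most polynomially as $y\to+\infty$, locally uniformly in $\theta$. Integration by
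parts gives $\psi_1(y)=y$ and, for $0<\theta<1$,
\[
t^{\theta/2}\psi_\theta(x/\sqrt t)
=\theta(1-\theta)\int_0^\infty\big(1-e^{-xu-tu^2/2}\big)u^{-\theta-1}\,du .
\]
So, for $0<\theta\le1$, the function $\psi_\theta$ is a strictly increasing
solution, and $\psi_{\theta(K)}(-K)=0$. Also
$\psi_\theta(0)=(1-\theta)\int_0^\infty u^{1-\theta}e^{-u^2/2}du$. The implicit
function theorem shows that $\theta(K)$ is smooth up to $K=0$, with
\begin{equation}\label{smallK}
\theta(K)=1-\sqrt{2/\pi}\,K+O(K^2).
\end{equation}

\emph{Passing from one dyadic time to the next.} In cases (a) and (b), let
$(\theta_j,\psi^j)$ be the fixed eigenpair just described, and let
$\epsilon_j=2^{-j/2}$. In case (c), let $\theta_j=\theta(\beta/(j\log2))$,
$\psi^j=\psi_{\theta_j}$ and $\epsilon_j=j^{-2}$. In every case, for
$2^j\le t\le2^{j+1}$, the finite ones among $a_t/\sqrt t$ and $b_t/\sqrt t$ are
within $O(\epsilon_j)$ of the endpoints of the interval on which $\psi^j$ is the
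positive eigenfunction. Set
\[
e_j=\E\big[\psi^j(2^{-j/2}S(2^j));\ \tau>2^j\big].
\]
For large $j$ we have $e_j\asymp\phi(2^j)$. The upper bound follows from the
moment bound in~(\ref{spread}). For the lower bound, note that
$\psi^j\ge-O(\epsilon_j)$ at all allowed positions. By the first bound
in~(\ref{spread}), with conditional probability at least $1/2$ the rescaled
position is at a fixed positive distance from the endpoints. There $\psi^j\ge c$.

Consider $W(t,x)=(2^{-j}t)^{\theta_j/2}\psi^j(x/\sqrt t)$ for
$2^j\le t\le2^{j+1}$. By Taylor's theorem, at allowed positions,
\[
\tfrac12[W(t+1,x+1)+W(t+1,x-1)]-W(t,x)
=O\big(2^{-3j/2}(1+|x|/\sqrt t)^C\big).
\]
At an exit point, $W=O(\epsilon_j)$. Summing along the walk stopped at $\tau$ and
using~(\ref{spread}), we obtain
\[
2^{\theta_j/2}\,\E\big[\psi^j(2^{-(j+1)/2}S(2^{j+1}));\ \tau>2^{j+1}\big]
=e_j+O(\epsilon_j\phi(2^j)).
\]
Replacing $\psi^j$ by $\psi^{j+1}$ on the left causes an error of the same order,
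since $|\theta_{j+1}-\theta_j|=O(\epsilon_j)$. Hence
$e_{j+1}/e_j=2^{-\theta_j/2}(1+O(\epsilon_j))$. As $\sum_j\epsilon_j<\infty$,
\[
\phi(2^j)\asymp2^{-(\theta_1+\dots+\theta_j)/2}.
\]
This proves (a) and (b). In case (c), (\ref{smallK}) shows that the right side is
of order $2^{-j/2}j^{\beta/\sqrt{2\pi}}$.
\end{proof}

\begin{thebibliography}{DSTW25}

\bibitem[B67]{B67}
L.~Breiman. First exit times from a square root boundary.
{\em Proc. Fifth Berkeley Symp. Math. Statist. Probab.}, Vol.~II, Part~2, (1967),
9--16.

\bibitem[B74]{B74}
C.~Borell. Convex measures on locally convex spaces.
{\em Ark. Mat.}~{\bf 12}, (1974), 239--252.

\bibitem[DHZ17]{DHZ17}
A.~Dembo, R.~Huang, T.~Zheng. Random walks among time increasing conductances:
heat kernel estimates. {\em arXiv:1705.07534}.

\bibitem[DSTW25]{DSTW25}
D.~Denisov, A.~Sakhanenko, S.~Terveer, V.~Wachtel. Random walks with square-root
boundaries: the case of exact boundaries $g(t)=c\sqrt{t+b}-a$.
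{\em arXiv:2501.04554}.

\bibitem[FNRS07]{FNRS07}
L.R.G.~Fontes, C.M.~Newman, K.~Ravishankar, E.~Schertzer. The dynamical discrete
web. {\em arXiv:0704.2706}.

\bibitem[FNRS09]{FNRS09}
L.R.G.~Fontes, C.M.~Newman, K.~Ravishankar, E.~Schertzer. Exceptional times for
the dynamical discrete web. {\em Stochastic Process. Appl.}~{\bf 119}, (2009),
2832--2858.

\bibitem[GP83]{GP83}
P.~Greenwood, E.~Perkins. A conditioned limit theorem for random walk and
Brownian local time on square root boundaries.
{\em Ann. Probab.}~{\bf 11}, (1983), 227--261.

\bibitem[GPS10]{GPS10}
C.~Garban, G.~Pete, O.~Schramm. The Fourier spectrum of critical percolation.
{\em Acta Math.}~{\bf 205}, (2010), 19--104.

\bibitem[HPS97]{HPS97}
O.~H\"aggstr\"om, Y.~Peres, J.E.~Steif. Dynamical percolation.
{\em Ann. Inst. H. Poincar\'e Probab. Statist.}~{\bf 33}, (1997), 497--528.

\bibitem[HW09]{HW09}
C.~Howitt, J.~Warren. Dynamics for the Brownian web and the erosion flow.
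{\em Stochastic Process. Appl.}~{\bf 119}, (2009), 2028--2051.

\bibitem[J11]{J11}
D.~Jenkins. Superdiffusive and subdiffusive exceptional times in the dynamical
discrete web. {\em Stochastic Process. Appl.}; {\em arXiv:1112.3380}.

\bibitem[KM59]{KM59}
S.~Karlin, J.~McGregor. Coincidence probabilities.
{\em Pacific J. Math.}~{\bf 9}, (1959), 1141--1164.

\bibitem[KPX00]{KPX00}
D.~Khoshnevisan, Y.~Peres, Y.~Xiao. Limsup random fractals.
{\em Electron. J. Probab.}~{\bf 5}, (2000), 1--24.

\bibitem[N58]{N58}
J.~Nash. Continuity of solutions of parabolic and elliptic equations.
{\em Amer. J. Math.}~{\bf 80}, (1958), 931--954.

\bibitem[S77]{S77}
S.~Sato. Evaluation of the first-passage time probability to a square root
boundary for the Wiener process. {\em J. Appl. Probab.}~{\bf 14}, (1977),
850--856.

\bibitem[SS10]{SS10}
O.~Schramm, J.E.~Steif. Quantitative noise sensitivity and exceptional times for
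percolation. {\em Ann. of Math.}~{\bf 171}, (2010), 619--672.

\bibitem[U80]{U80}
K.~Uchiyama. Brownian first exit from and sojourn over one sided moving boundary
and application. {\em Z. Wahrsch. Verw. Gebiete}~{\bf 54}, (1980), 75--116.

\end{thebibliography}
\end{document}
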